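# Comparable Utility Beyond Constant Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caradonna and Raines call a profile of utilities interpersonally comparable when one virtual numeraire serves as the unit of each. They characterize comparability under a constant rank hypothesis, and the local existence of comparable representations under three regularity conditions. For real-analytic profiles we remove all of these hypotheses: both questions are settled by linear tests on Taylor coefficients. For smooth profiles, we show that their gradient test survives generic changes of rank, and that constant rank alone supports a local existence criterion for preferences. Global existence, in contrast, is not a Borel property. Finally, we describe the set of locally comparable representations of an arbitrary smooth profile.

## 1 Introduction

A planner who adds utilities needs them to be expressed in one unit. Caradonna and Raines (2026), henceforth C&R, make this requirement precise. A profile $(u^1,\ldots,u^S)$ is *comparable* if some flow $\varphi$ on the space of allocations satisfies $u^s(\varphi_\tau(x))=u^s(x)+\tau$ for every individual $s$. Their Theorem 2 assumes that the span of the gradients has constant dimension. It states that comparability is then equivalent to
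$$0\notin \operatorname{Aff}\{\nabla u^1(x),\ldots,\nabla u^S(x)\}\quad\text{for every allocation }x. \tag{1}$$
Their Theorems 4 and 6 ask whether given preferences have *some* comparable representations near a status quo, and how many. These results need further regularity conditions.

Our aim is to find out what is true when such conditions fail. They can fail in the most familiar environments, and they cannot simply be deleted.

**Example 1.** Two individuals have quasilinear utilities $u^s(t,y)=t+v^s(y)$, and their marginal utilities for $y$ cross. At the crossing, the rank of the gradients falls from two to one, and no small perturbation restores constant rank. The profile is comparable, but C&R's theorem does not apply to it.

Now take $u^1=t$ and $u^2=t+t^2y$. The gradients are independent when $t\neq0$ and equal when $t=0$, so (1) holds. Yet no representations of these preferences are comparable. A common unit would preserve both families of indifference curves, and hence the line $t=0$ on which they are tangent. It would also have to raise $t$. ∎

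Our first result (Theorem 1) treats real-analytic profiles of any size, with arbitrary singularities. The utilities of any group of individuals may be prescribed, and the others chosen freely. We show that comparable representations exist near an allocation exactly when each of a sequence of finite linear systems is feasible there. One extreme case removes constant rank from C&R's Theorem 2. The other removes all three regularity conditions from the existence part of their Theorem 6. Theorem 2 below gives a global characterization of comparability that contains theirs and also covers generic smooth singularities.

Taylor coefficients cannot decide existence for preferences that are only smooth. For these we give a criterion based on marginal rates of substitution at finite sets of allocations, assuming constant rank and nothing else (Theorem 3). One would like a similar criterion for global existence, a problem C&R describe as difficult. We show that no Borel criterion exists, even under constant rank (Theorem 4).

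Our last result (Theorem 5) needs no hypothesis on the profile. Whenever comparable representations exist locally, society splits into blocks and a remainder. Each block may apply one arbitrary increasing transformation to its members' utilities. The remainder has at most one free parameter per member, and this bound is sharp.

## 2 Related Literature

The framework and the questions are those of C&R. Our arguments draw on three further literatures.

**Linear Equations with Variable Coefficients**: For prescribed utilities, a common unit is a solution of a linear system. Fefferman and Luli (2014) decide when such systems have $C^m$ solutions, for fixed finite $m$. Mather (1973) treats smooth solutions of generic systems, and Artin (1968) covers analytic ones. Our Theorem 2 is an application of these last two results.

Unknown representations are harder, because each unknown transformation must depend on a different variable. Artin's theorem fails in general under restrictions on the variables, as an example of Gabrielov shows. See Rond (2018) for a survey, and Kerner (2025) for positive results on certain diagrams of maps. Theorem 1 is an approximation theorem of this restricted kind, and its proof depends on the numeraire being a good.

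**Symmetries of Webs**: A common numeraire is a symmetry of the web of indifference surfaces. Dufour (2017) describes the symmetry algebras of $d+1$ foliations in general position in dimension $d$. Hénaut (2017) studies symmetries of implicit planar webs. Theorem 5 is concerned with profiles that need not be in general position or have constant rank. Its third-order equation reflects Lie's classical description of finite-dimensional algebras of vector fields on a line. Differentiating along a symmetry to obtain constant-coefficient equations is a device used by Marín, Pereira and Pirio (2006).

**Cancellation and Regularity**: The inequality in Theorem 3 is a cancellation condition in the tradition of Scott (1964) and Afriat (1967). The averaging argument that passes from continuous to smooth solutions is standard for functional equations; see Światak (1976) and Járai (2005).

## 3 Units and Weights

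Allocations form an open convex set $\mathcal X\subseteq\mathbb R^d$, and society is $\mathcal S=\{1,\ldots,S\}$. A **utility** is a smooth ($C^\infty$) function on $\mathcal X$ without critical points. For a profile $u=(u^1,\ldots,u^S)$, let $Du(x)$ be its $S\times d$ Jacobian. The **rank** of the profile at $x$ is the rank of this matrix.

A virtual commodity is the maximal flow of a smooth vector field $X$ (C&R, Lemma 1). Write $Xu^s=X\cdot\nabla u^s$. The profile is thus **comparable** when some $X$ satisfies $Xu^s=1$ for all $s$.

The other representations of the same preferences are $f_s\circ u^s$, with $f_s$ smooth and $f_s'>0$. Put $h_s=1/f_s'$. Then $X$ generates a common unit for these representations exactly when
$$Xu^s=h_s(u^s)\qquad\text{for all } s\in\mathcal S. \tag{2}$$
We call $h=(h_1,\ldots,h_S)$ the **weights**. By C&R's Theorem 1, the preferences have a **common numeraire** if and only if (2) has a smooth solution with positive weights.

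Let $h(u(x))$ denote the vector with entries $h_s(u^s(x))$. At each allocation, (2) requires
$$h(u(x))\in\operatorname{Im}Du(x). \tag{3}$$
For positive weights, this says that $0\notin\operatorname{Aff}\{\nabla u^s(x)/h_s(u^s(x)):s\in\mathcal S\}$.

## 4 Comparability at Singular Allocations

### 4.1 Tests of Higher Order

Let $T\subseteq\mathcal S$ be the set of individuals whose utilities are prescribed. The profile **passes the test of order $k$** at $x$ if there are a polynomial vector field $X$ and polynomials $h_s$ such that $h_s\equiv1$ for $s\in T$ and, for all $s\in\mathcal S$,
$$h_s(u^s(x))>0\qquad\text{and}\qquad \partial^\alpha\big[Xu^s-h_s(u^s)\big](x)=0\quad\text{for }|\alpha|\le k. \tag{4}$$
This is a finite linear system in the derivatives of $X$ and $h$ up to order $k$. Its coefficients are computed from the derivatives of $u$ at $x$ up to order $k+1$. For $T=\mathcal S$ and $k=0$, it is condition (1) at $x$.

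**Theorem 1.** *Let $u$ be real-analytic near $x_0$, and let $T\subseteq\mathcal S$. The following are equivalent.*

*(i) Near $x_0$, the preferences have comparable representations that equal $u^s$ for each $s\in T$.*

*(ii) The profile passes the test of every order at $x_0$.*

*When these hold, the representations and their common unit may be chosen real-analytic.*

Nothing is assumed about the rank, the number of individuals, or the relative position of their gradients. For analytic profiles, every local failure of existence is therefore certified by finitely many derivatives at the status quo.

**Example 2.** Let $u^1=t$ and $u^2=t+g(t)y$, where $g$ vanishes only at zero and $g'(0)=0$. As in Example 1, there is no common numeraire near any point of the line $t=0$. Off this line the gradients are independent, and all tests are passed. On it, the choice $X=\partial_t$, $h\equiv1$ leaves the error $g'(t)y$.

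With $g=t^{k+2}$, the test of order $k$ is passed everywhere, so no fixed order suffices. With $g=e^{-1/t^2}$, every test is passed everywhere, so Theorem 1 does not extend to all smooth profiles. ∎

### 4.2 A Global Characterization

Call $u$ **transverse** at $x$ if the map $Du$ is transverse at $x$ to the manifold of matrices having the same rank as $Du(x)$. By Thom's transversality theorem, a generic profile is transverse everywhere, and so is a generic quasilinear profile. The crossing in Example 1 is transverse when $(v^1)''\ne(v^2)''$ there.

**Theorem 2.** *Suppose that each allocation $x$ satisfies at least one of the following: (a) the rank is constant near $x$; (b) $u$ is transverse at $x$; (c) $u$ is real-analytic near $x$.*

*Then $u$ is comparable if and only if (1) holds and, at each allocation satisfying neither (a) nor (b), the profile passes the test of every order with $T=\mathcal S$.*

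C&R's theorem is the case in which (a) holds everywhere. Their test needs no change at transverse singularities, and every real-analytic profile is now covered.

## 5 Common Numeraires for Smooth Preferences

### 5.1 A Cancellation Criterion

For smooth preferences, the tests (4) with $T=\varnothing$ are insufficient even under constant rank.

**Example 3.** The profile $(y,\ t,\ t+g(y))$, with $g(y)=e^{-1/y^2}$, has rank two. Where $y\ne0$, the field $2\partial_t+|g'|^{-1}\partial_y$ generates a local common numeraire. Where $y=0$, the field $\partial_t+\partial_y$ passes every test. But there is no common numeraire near the origin, since it would have to raise $y$ while preserving the tangency line $y=0$. ∎

We therefore combine information from several allocations. Fix $U\subseteq\mathcal X$. A finitely supported function $c:U\to\mathbb R^S$ is **balanced** if $\sum_sc^s(x)\nabla u^s(x)=0$ for each $x$. An **indifference class** $I$ consists of an individual $s$ and a level set of $u^s$. Let $c(I)$ be the sum of $c^s(x)$ over that level set.

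The **distortion** $K(U)\in[1,\infty]$ is the infimum of the numbers $K\ge1$ such that
$$\sum_I c(I)^+\le K\sum_I c(I)^-\qquad\text{for every balanced }c. \tag{5}$$
Here the superscripts denote positive and negative parts. Lemma 1 in the appendix shows that (1) holds on $U$ exactly when $K(U)=1$.

A **circuit** at $x$ is a minimal set of individuals whose gradients at $x$ are linearly dependent. An indifference class of $s$ is **linked** if, at one of its allocations, $s$ belongs to a circuit with at least three members.

**Theorem 3.** *Let $u$ be a smooth profile of constant rank.*

*(i) The preferences have a common numeraire near $x_0$ if and only if $K(U)<\infty$ for some neighborhood $U$ of $x_0$.*

*(ii) Suppose every indifference class is linked. Then the preferences have a common numeraire on $\mathcal X$ if and only if some positive functions $h_s$, not assumed continuous or measurable, satisfy (3) at every allocation.*

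Under constant rank, then, the given utilities are locally comparable when their distortion is one, and they can be made so when it is finite. Part (i) needs none of C&R's conditions (CR.1)–(CR.3), beyond the constant rank implied by the first. The hypothesis of part (ii) holds, for instance, if their condition (CR.1) holds at every allocation.

### 5.2 Global Existence

Can some other condition on the utilities and their derivatives decide global existence in general? Give the space of utilities the topology of locally uniform convergence of all derivatives. Condition (1) defines a Borel set of profiles, as does finiteness of the distortion on every compact set. The next result rules out every criterion of that kind.

**Theorem 4.** *There are an open convex set $\mathcal X\subset\mathbb R^7$ and linear utilities $u^1,\ldots,u^7$, with independent gradients, for which the set*
$$\{u^8:\ \text{the preferences of }(u^1,\ldots,u^8)\text{ have a common numeraire on }\mathcal X\}$$
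*is $\boldsymbol\Sigma^1_1$-complete. In particular, it is not Borel.*

All these profiles have constant rank. The ones used in the proof have a common numeraire on every bounded open convex subset, so the obstruction is entirely global.

## 6 The Set of Comparable Representations

Suppose one comparable profile has been found. We now describe all the others near a status quo.

**Theorem 5.** *Let $u$ be any smooth profile that is comparable near $x_0$, normalized so that $u(x_0)=0$. There are disjoint blocks $B_1,\ldots,B_m\subseteq\mathcal S$, with $m\ge0$ and remainder $R=\mathcal S\setminus\bigcup_jB_j$, and a vector space $\mathfrak r$ of tuples $(h_s)_{s\in R}$ of germs at zero, with the following property.*

*For smooth $f_s$ with $f_s(0)=0$ and $f_s'>0$, the profile $(f_s\circ u^s)_s$ is comparable near $x_0$ if and only if*

*(i) $f_s=f_{s'}$ near zero whenever $s$ and $s'$ lie in the same block; and*

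*(ii) $(1/f_s')_{s\in R}\in\mathfrak r$.*

*Moreover, $\dim\mathfrak r\le|R|$, and for each $s\in R$ there is a constant $\kappa_s$ such that $h_s'''=\kappa_sh_s'$ for all $h\in\mathfrak r$.*

The bound is attained by the profile $(x^1,\ldots,x^d,\frac1d\sum_ix^i)$, which has $d+1$ parameters by C&R's Theorem 4. Outside the blocks, every weight is a quadratic polynomial, or a combination of $1,e^{at},e^{-at}$, or a combination of $1,\cos at,\sin at$.

**Example 4.** Consider $(t,\ t+y^2)$ at the origin. On the line $y=0$, condition (3) forces $h_1=h_2$. Any common smooth weight $h$ works, with
$$X=h(t)\,\partial_t+\frac{h(t+y^2)-h(t)}{2y}\,\partial_y.$$
So the two individuals form one block, although their preferences differ.

Now add the utility $t+2y^2$. The three weights must agree and satisfy $h(t+2y^2)=2h(t+y^2)-h(t)$, so they are affine. There are now no blocks, and $\dim\mathfrak r=2$. ∎

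## 7 Conclusion

For real-analytic profiles, comparability and the local existence of comparable representations can be characterized without any rank or general position hypothesis. The description of the set of such representations needs no hypothesis even for smooth profiles. Global existence for preferences admits no Borel characterization in general.

One local case is not settled here. Where the rank changes and the profile is smooth but not analytic, we have an existence criterion only for prescribed utilities at transverse allocations. Example 2 shows that the tests (4) cannot fill this gap.

## Appendix A. Proof of Theorem 1

We use two facts.

**(F.1)** Consider a system of linear equations, each involving finitely many of the unknowns. It is solvable unless some finite combination of the equations reads $0=c$ with $c\neq0$. Indeed, the right sides then define a linear functional on the span of the left sides, and this functional can be extended.

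**(F.2)** (Artin 1968.) Let $F(x,y)=0$ be a finite system of convergent real power series. If it has a formal solution $\hat y(x)$ without constant term, then it has convergent solutions agreeing with $\hat y$ to any given order.

Taking Taylor polynomials in (2) shows that (i) implies (ii). Assume (ii). Translate so that $x_0=0$ and $u(0)=0$, and number the members of $T$ first.

**Step 1: a formal solution.** Let $L_k$ be the set of vectors $h(0)$ that arise from the test of order $k$ when positivity is ignored. These are decreasing affine subspaces of $\mathbb R^S$, and each contains a positive vector. They stabilize, so one positive vector $b$ lies in all of them. By (F.1), equation (2) has a solution $(\hat X,\hat h)$ in formal power series with $\hat h(0)=b$ and $\hat h_s=1$ for $s\in T$. Call any such formal solution *admissible*.

**Step 2: a curve along which all ranks are constant.** Let $A_k(x)$ be the matrix of the linear map
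$$\Big(\big(\partial^\alpha X(x)\big)_{|\alpha|\le k},\ \big(h_s^{(j)}(u^s(x))\big)_{s,\,j\le k}\Big)\longmapsto\Big(\partial^\alpha[Xu^s-h_s(u^s)](x)\Big)_{s,\,|\alpha|\le k}.$$
Its entries are universal polynomials in the derivatives of $u$ at $x$. For $n\in\{0,\ldots,k+1\}^S$, form $A_{k,n}$ by deleting the columns of the unknowns $h_s^{(j)}$ with $j<n_s$.

We claim that there is an analytic curve $\gamma$, with $\gamma(0)=0$ and $(u^s\circ\gamma)'(0)=b_s$, such that each $A_{k,n}(\gamma(\tau))$ has constant rank near $\tau=0$.

We first build a smooth profile that has a numeraire and the same Taylor series as $u$. By Borel's lemma, choose smooth $\tilde X,\tilde h$ with Taylor series $\hat X,\hat h$. Let $f_s$ be the primitive of $1/\tilde h_s$ that vanishes at zero. Since $\tilde X(0)\ne0$, there are smooth coordinates $(t,y)$, centered at zero, in which $\tilde X=\partial_t$. Define
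$$\tilde u^s(t,y)=f_s^{-1}\big(t+f_s(u^s(0,y))\big).$$
Then $\tilde X\tilde u^s=\tilde h_s(\tilde u^s)$. The function $\partial_t(f_s\circ u^s)-1$ has zero Taylor series at the origin, so $\tilde u$ and $u$ have the same Taylor series there. Let $\tilde A_{k,n}$ be the matrices of $\tilde u$, in the original coordinates.

Let $\varphi_\tau$ be the flow of $\tilde X$. Let $\psi^s_\tau$ be the flow of $\tilde h_s$, viewed as a vector field on the line. Then $\tilde u^s\circ\varphi_\tau=\psi_\tau^s\circ\tilde u^s$. If $(X^*,h^*)$ is the push-forward of an arbitrary pair $(X,h)$ under these maps, the chain rule gives
$$\big[X^*\tilde u^s-h_s^*(\tilde u^s)\big]\circ\varphi_\tau=(\psi^s_\tau)'(\tilde u^s)\,\big[X\tilde u^s-h_s(\tilde u^s)\big].$$
Push-forward is invertible on $k$-jets and preserves orders of vanishing. It therefore identifies the kernels of $\tilde A_{k,n}(0)$ and $\tilde A_{k,n}(\varphi_\tau(0))$. So the rank of $\tilde A_{k,n}$ is constant along this orbit.

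Let $\hat\gamma$ be the Taylor series of $\tau\mapsto\varphi_\tau(0)$. It follows that every minor of $A_{k,n}$ of size $\operatorname{rank}A_{k,n}(0)+1$ vanishes on $\hat\gamma$. The ring of convergent series is Noetherian, so these minors, over all $k$ and $n$, generate a finitely generated ideal. By (F.2), they all vanish on a convergent curve $\gamma$ that agrees with $\hat\gamma$ to first order. Along $\gamma$ the ranks cannot rise, and by continuity they cannot fall near zero. This proves the claim.

**Step 3: convergent weights.** Suppose an admissible solution has $\hat h_1,\ldots,\hat h_{s-1}$ convergent, where $s\notin T$. We find one with the same first $s-1$ weights and with $\hat h_s$ convergent too. Call a linear combination of the rows of some $A_k(0)$ a *relation*.

*Case 1. Some relation involves only derivatives of $h_1,\ldots,h_s$, and has a nonzero coefficient on a derivative of $h_s$ (possibly of order zero).*

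Write the relation as $\lambda_0A_k(0)$, and let $m$ be the highest order of $h_s$ that occurs in it. Take $n_i=k+1$ for $i<s$, $n_s=m+1$, and $n_i=0$ for $i>s$. Then $\lambda_0A_{k,n}(0)=0$. By Step 2, $\lambda_0$ extends to an analytic row vector $\lambda(\tau)$ with $\lambda(\tau)A_{k,n}(\gamma(\tau))=0$.

Differentiate the formal identity (2), substitute $x=\gamma(\tau)$, and combine the results using $\lambda(\tau)$. This gives
$$\sum_{j=0}^m a_j(\tau)\,\hat h_s^{(j)}\big(u^s(\gamma(\tau))\big)=g(\tau),\qquad a_m(0)\ne0.$$
The $a_j$ converge. So does $g$, since the only weights it involves are $\hat h_1,\ldots,\hat h_{s-1}$. Because $b_s>0$, the map $u^s\circ\gamma$ is an analytic change of variable. Thus $\hat h_s$ is a formal solution of an analytic linear differential equation at a nonsingular point, and so it converges.

*Case 2. No such relation exists.*

Let $\Lambda$ be the space of relations involving only the derivatives of $h_1,\ldots,h_s$ and the values $h_i(0)$ for $i>s$. In such a relation, the coefficients on $h_s$ are determined linearly by the coefficients on those finitely many values; otherwise Case 1 would apply. Hence there is an $N$ such that no relation in $\Lambda$ involves $h_s^{(j)}(0)$ with $j>N$.

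Replace $\hat h_s$ by its Taylor polynomial of degree $N$. Keep $\hat h_1,\ldots,\hat h_{s-1}$ and the values $h_i(0)=b_i$. These data still satisfy every relation in $\Lambda$. By (F.1), applied to the remaining unknowns, they extend to an admissible solution.

**Step 4: a convergent unit.** By induction, some admissible solution has all of its weights convergent. With these weights fixed, (2) is an analytic system for $X$ that has a formal solution. Applying (F.2) to $X-\hat X(0)$ gives a convergent solution. The weights are positive near zero and equal one on $T$. This proves (i), with analytic representations and unit. ∎

## Appendix B. Proof of Theorem 2

We use the following result of Mather (1973). Let $G$ be a smooth matrix-valued map that is transverse to every manifold of matrices of fixed rank. If $b$ is smooth and $b(x)\in\operatorname{Im}G(x)$ for all $x$, then $Ga=b$ has a smooth solution $a$ near each point.

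Necessity in Theorem 2 is immediate. For sufficiency, we first solve $Du\,X=\mathbf 1$ near each allocation $x$.

Under (a), apply C&R's Theorem 2 on a ball about $x$.

Under (b), the map $(\xi,P,Q)\mapsto\partial_\xi Du(x)+P\,Du(x)+Du(x)\,Q$ is onto the space of $S\times d$ matrices. This is a restatement of transversality, and it is an open condition on $x$. So $u$ is transverse at all nearby points. By (1), $\mathbf 1\in\operatorname{Im}Du$ at each of them, and Mather's theorem applies.

At every remaining allocation, (c) holds and Theorem 1 applies with $T=\mathcal S$.

Convex combinations of solutions are solutions, so a partition of unity yields a solution on $\mathcal X$. ∎

## Appendix C. Proof of Theorem 3

**Lemma 1.** *For $1\le K<\infty$, inequality (5) holds if and only if there are functions $h_s:u^s(U)\to[1,K]$ satisfying (3) on $U$.*

*Proof.* View weights as a function $h(I)$ of the indifference class. Condition (3) says that $\sum_Ic(I)h(I)=0$ for all balanced $c$. If $h$ takes values in $[1,K]$, it follows that
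$$\sum_I c(I)^+\le\sum_I c(I)^+h(I)=\sum_I c(I)^-h(I)\le K\sum_I c(I)^-.$$

Conversely, take a finite set $E\subseteq U$ and the finitely many classes that meet it. The solutions of (3) on $E$ form a linear subspace. Suppose it misses the box of weights with values in $[1,K]$. Then some linear functional vanishes on the subspace and is positive on the box. This functional has the form $\sum_I c(I)h(I)$ with $c$ balanced. Its minimum on the box is $\sum_I c(I)^+-K\sum_I c(I)^->0$, contrary to (5). So (3) is solvable on each finite set, and Tychonoff's theorem gives a solution on $U$. ∎

Let $r$ be the rank. Any $r$ utilities with independent gradients can be completed to local coordinates. Call these utilities $q=(q_1,\ldots,q_r)$, relabeling individuals accordingly. Each other utility is then a function $v(q)$. If $H$ is its weight, (3) becomes
$$H(v(q))=\sum_{l=1}^r v_l(q)\,h_l(q_l),\qquad v_l=\partial v/\partial q_l. \tag{6}$$

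**Lemma 2.** *Let arbitrary positive weights satisfy (3) near $x$, and let $C$ be a circuit at $x$ with $|C|\ge3$. Then $h_s$ is smooth near $u^s(x)$ for each $s\in C$.*

*Proof.* In the linear dependence among the gradients of $C$, two members $i,j$ have coefficients of the same sign. Let $v$ be the utility of a third member, and include all the other members of $C$ among the coordinates $q$. At $x$, the derivative $v_l$ is nonzero for each coordinate $l$ belonging to $C$, and $v_i,v_j$ have the same sign.

Freeze all coordinates except $a=q_i$ and $b=q_j$. Then
$$H(v(a,b))=v_i\,h_i(a)+v_j\,h_j(b)+\beta(a,b), \tag{7}$$
with $\beta$ smooth.

*Boundedness.* The level curve of $v$ through the base point is a graph over each axis. Along it the left side of (7) is constant, and the first two terms on the right have the same sign. Hence $h_i$ and $h_j$ are locally bounded. By (7), so is $H$.

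*Continuity.* Write $\omega_g(p)$ for the oscillation of $g$ at $p$, that is, the limiting diameter of the image of a shrinking neighborhood. Let $a$ and $b$ vary independently in (7). Since the coefficients are continuous and the weights are bounded,
$$\omega_H(v(a,b))=|v_i|\,\omega_{h_i}(a)+|v_j|\,\omega_{h_j}(b).$$
Varying $a$ alone gives $\omega_H(v(a,b))=|v_i|\,\omega_{h_i}(a)$. Thus $\omega_{h_j}=0$ near the base point. By symmetry $\omega_{h_i}=0$, and then $\omega_H=0$.

*Smoothness.* Solve (7) for $h_i(a)$, multiply by a smooth bump function of $b$ with integral one, and integrate in $b$. In the term containing $H$, substitute $z=v(a,b)$ for $b$. The variable $a$ now occurs only in smooth kernels, so $h_i$ is smooth. By (7) with $b$ fixed, $H$ is smooth. Varying one coordinate at a time in (6) gives smoothness for the remaining members of $C$. ∎

*Proof of part (ii).* Necessity is clear. Conversely, Lemma 2 shows that each $h_s$ is smooth on the interval $u^s(\mathcal X)$. Take $f_s$ with $f_s'=1/h_s$. The profile $(f_s\circ u^s)_s$ has constant rank and satisfies (1), so it is comparable by C&R's Theorem 2. ∎

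*Proof of part (i).* Smooth positive weights are locally bounded above and away from zero. After a common rescaling, Lemma 1 gives necessity.

For sufficiency, take weights with values in $[1,K]$ from Lemma 1, and center the coordinates $q$ at $x_0$. For each non-coordinate utility $v$, let $J_v$ be the set of $l$ such that $v_l$ does not vanish identically on any neighborhood of zero. Call a coordinate *active* if it belongs to some $J_v$ with $|J_v|\ge2$.

We claim that $h_i$ is smooth near zero whenever $i$ is active. Fix a corresponding $v$, and let $J(q)=\{l:v_l(q)\ne0\}$. Choose a cube $Q=(-2\varepsilon,2\varepsilon)^r$ so small that each set $J(q)$ with $q\in Q$ contains $J(0)$ and occurs arbitrarily near zero. Since $J(0)\neq\varnothing$, one of these sets contains $i$ and has at least two elements. Let $J$ be a maximal such set, and put
$$V=\{q\in Q: v_l(q)\neq0\text{ for all }l\in J\}.$$
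This set is open and has zero in its closure. By maximality, $J(q)=J$ on $V$. So at each point of $V$, the set $J$ together with the owner of $v$ is a circuit with at least three members. By Lemma 2, the function $H$ is smooth on $v(V)$ and the field
$$Y=\sum_{l\in J}h_l(q_l)\,\partial_l$$
is smooth on $V$.

Let $W$ be a local primitive of $1/H$. By (6), $Y(W\circ v)=1$. For $l\in J$, the field $h_l\partial_l$ commutes with $Y$. Hence
$$h_l\,\partial_l(W\circ v)=\frac{h_l\,v_l}{H(v)}$$
is constant along orbits of $Y$. It follows that $|v_l|$ never falls below $K^{-2}$ times its initial value along an orbit.

Start an orbit at a point of $V$ whose coordinates are all smaller than $\varepsilon/(2K)$ in absolute value. Each coordinate moves at speed at most $K$. So for $|\tau|\le\varepsilon/K$ the orbit stays in a compact subset of $V$, and it exists for all these times. The coordinate $q_i$ increases at speed at least one, and therefore takes the value zero on the orbit. Lemma 2, applied at that point, proves the claim.

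Now replace the weight of each inactive coordinate by one, and set $X=\sum_lh_l(q_l)\partial_l$. This field is smooth near $x_0$. If $|J_v|\ge2$, then $v$ depends only on active coordinates, so still $Xv=H(v)>0$. If $J_v=\{l\}$, then $v$ is a function of $q_l$ alone, and $v_l>0$ by (6). In both cases $Xv$ is a positive function of $v$. That function is smooth because $v$ has no critical points. Thus (2) has a smooth solution with positive weights. ∎

## Appendix D. Proof of Theorem 4

A field $X$ generates a common numeraire exactly when each $Xu^s$ is positive and constant on the level sets of $u^s$. Exhausting $\mathcal X$ by compact sets shows that this is a Borel condition on the pair $(u^8,X)$. So the set in the theorem is $\boldsymbol\Sigma^1_1$.

The trees on $\mathbb N$ that have an infinite branch form a $\boldsymbol\Sigma^1_1$-complete set (Kechris 1995, Theorem 27.1). We reduce this set continuously to ours. Trees are taken to be nonempty.

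**Step 1: from trees to inequalities.** Given a tree $\mathcal T$, introduce real unknowns $p_\sigma,M_\sigma$ for all finite sequences $\sigma$. Require
$$p_\varnothing=1,\qquad p_\sigma\ge0,\qquad p_\sigma\le0\ \ (\sigma\notin\mathcal T),\qquad N\Big(p_\sigma-\sum_{n<N}p_{\sigma n}\Big)\le M_\sigma\ \ (N\ge1).$$
In any solution, a node with $p_\sigma>0$ lies in $\mathcal T$ and has a child with $p_{\sigma n}>0$. So $\mathcal T$ has an infinite branch.

Conversely, given a branch, let $p$ be the indicator of its initial segments. Put $M_\sigma=n$ if $\sigma n$ is one of those segments, and $M_\sigma=0$ off the branch. This is a solution.

Every finite subsystem is solvable, whatever the tree: take $p_\varnothing=1$, take $M_\varnothing$ large, and set all other unknowns to zero.

**Step 2: from inequalities to sums.** Write each real unknown as $(z-z')/e$, using positive unknowns $z,z'$ and one common positive unknown $e$. Each inequality becomes $L\ge0$, for a linear form $L$ with integer coefficients. This holds exactly when, for every $n\ge1$, the quantity $nL+e$ equals a new positive unknown.

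In each such equation, move the negative terms across and add $e+e$ to both sides. It then equates two sums of positive unknowns. Name each partial sum by a new unknown, using the same name for the two totals.

Number the unknowns by positive integers, reserving auxiliary unknowns in advance for every possible inequality. We obtain a set $\mathcal E$ of triples, none of the form $(a,a,a)$, such that $\mathcal T$ has an infinite branch if and only if
$$z_a+z_b=z_c\qquad\text{for all }(a,b,c)\in\mathcal E \tag{8}$$
has a positive solution. Whether a given triple belongs to $\mathcal E$ depends on at most one node of $\mathcal T$.

**Step 3: from sums to preferences.** Let
$$\mathcal X=\{(t,y,w)\in\mathbb R\times\mathbb R^3\times\mathbb R^3:\ |w_i-y_i|<1\text{ for }i=1,2,3\}.$$
Put $u^1=t$, $u^{1+i}=t+y_i$ and $u^{4+i}=w_i$. Choose a smooth radial function $\chi$ on $\mathbb R^3$, supported in $\{|y|<1/2\}$ and equal to one near zero. Write $\chi_{a,b,c}(y)=\chi(y-4(a,b,c))$. Define $u^8=t+G$, where
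$$\begin{aligned}G={}&\chi_{-1,-1,-1}+\sqrt2\,\chi_{-2,-2,-2}+\sum_{a\ge1}\chi_{a,a,a}\cdot\big[(w_1-w_2)+(y_1-4a)(w_2-w_3)\big]\\&+\sum_{(a,b,c)\in\mathcal E}\chi_{a,b,c}\cdot(w_1+w_2-w_3).\end{aligned}$$
The supports are disjoint and locally finite. So $u^8$ is a utility, and it depends continuously on $\mathcal T$.

Suppose (8) has a positive solution. Choose a smooth positive function $g$ equal to $z_a$ on $[4a-\frac32,4a+\frac32]$ for each $a\ge1$. The field $X=\partial_t+\sum_ig(w_i)\partial_{w_i}$ satisfies $XG=0$, and hence solves (2) with positive weights. Applied to a finite subsystem of (8), the same construction gives a numeraire on any bounded open convex subset.

Conversely, let $(X,h)$ solve (2) with positive weights. There are open sets of $y$ on which $G$ is identically $0$, $1$ and $\sqrt2$. Therefore
$$h_1(t)=h_8(t)=h_8(t+1)=h_8(t+\sqrt2)\quad\text{for all }t.$$
By continuity, $h_1=h_8$ is constant. Rescale so that it equals one. Then $XG=0$.

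In the support of $\chi_{-1,-1,-1}$, choose $y$ at which the gradient of this function is a nonzero multiple of the $i$th coordinate vector. There $XG=0$ gives $h_{1+i}(t+y_i)=1$ for all $t$. Hence $Xy_i=0$ everywhere.

At $w=4(a,a,a)$, with $y$ near $w$, the equation $XG=0$ now gives $h_5(4a)=h_6(4a)=h_7(4a)$. Call this positive number $z_a$. At $y=w=4(a,b,c)$, with $(a,b,c)\in\mathcal E$, it gives $z_a+z_b=z_c$. So (8) has a positive solution. ∎

## Appendix E. Proof of Theorem 5

Let $\mathfrak h$ be the vector space of tuples $h$ of smooth germs at zero, of any sign, for which (2) has a smooth solution near $x_0$. It contains the constant tuple $\mathbf 1$. We must describe $\mathfrak h$. Products of tuples are taken componentwise, and $\mathbf 1_C$ is the indicator of $C\subseteq\mathcal S$.

We use two properties of $\mathfrak h$.

*Brackets.* Taking Lie brackets of solutions shows that $\mathfrak h$ is closed under $[g,h]=gh'-g'h$. In particular it is closed under differentiation, since $h'=[\mathbf 1,h]$.

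*Transport.* Pulling a solution back by the common unit of $u$ shows that $h(\cdot+\tau)\in\mathfrak h$ for $h\in\mathfrak h$ and small $\tau$. So if a linear relation among derivatives at zero holds throughout $\mathfrak h$, then every $h\in\mathfrak h$ satisfies it identically near zero.

**Lemma 3.** *Let $C_1,\ldots,C_p\subseteq\mathcal S$ be disjoint, and let $\mathfrak g$ consist of all tuples $\sum_jg_j\mathbf 1_{C_j}$ with smooth germs $g_j$. Suppose the derivatives $g_j^{(k)}(0)$, for $k<|C_j|$ and $j\le p$, can be prescribed arbitrarily within $\mathfrak g\cap\mathfrak h$. Then $\mathfrak g\subseteq\mathfrak h$.*

*Proof.* For $g\in\mathfrak g$, let $\Delta_xg$ list, for each $j$, the $|C_j|$ Newton divided differences of $g_j$ at the nodes $u^s(x)$, $s\in C_j$, taken in a fixed order. By the Hermite–Genocchi formula these are smooth in $x$, even where nodes coincide. At $x_0$ they are the numbers $g_j^{(k)}(0)/k!$.

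Choose $h^1,\ldots,h^N\in\mathfrak g\cap\mathfrak h$ such that the vectors $\Delta_{x_0}h^i$ form a basis. Near $x_0$ we can then write $\Delta_xg=\sum_ic_i(x)\Delta_xh^i$ with smooth $c_i$. Newton's interpolation formula gives $g(u(x))=\sum_ic_i(x)h^i(u(x))$. If $X^i$ solves (2) for $h^i$, then $\sum_ic_iX^i$ solves it for $g$. ∎

**Step 1: the blocks.** Let $E_k$ be the space of $a\in\mathbb R^S$ such that some $h\in\mathfrak h$ equals $at^k+O(t^{k+1})$. Differentiation and brackets give
$$E_{k+1}\subseteq E_k,\qquad E_jE_k\subseteq E_{j+k-1}\quad(j\ne k). \tag{9}$$
The spaces $E_k$ stabilize at some $E_\infty$, and $E_0E_\infty\subseteq E_\infty$. In particular $E_\infty$ is closed under products. It is therefore spanned by the indicators of disjoint sets $B_1,\ldots,B_m$. These are the blocks.

Since $E_0E_\infty\subseteq E_\infty$, the vector $h(0)$ is constant on each block for every $h\in\mathfrak h$. By transport, $h_s=h_{s'}$ whenever $s$ and $s'$ share a block.

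If $a\in E_3$, then $a\in E_2$, and (9) gives $a^n\in E_{n+2}$ for all $n\ge1$. High powers of $a$ thus lie in $E_\infty$. So every element of $E_3$ vanishes on the remainder $R$.

**Step 2: the blocks are unrestricted.** Fix a block $B$ and integers $0\le k<N$. Take elements $t^{k+N}\mathbf 1_B+O(t^{k+N+1})$ and $\mathbf 1_B+O(t)$ of $\mathfrak h$, and bracket the first $N$ times with the second. Each bracket lowers the order of vanishing on $B$ by exactly one, and does not lower it elsewhere. The result has order exactly $k$ on $B$ and is $O(t^N)$ off $B$. Taking linear combinations, we find that for every polynomial $P$ and every $N$,
$$\mathfrak h\text{ contains an element }P\,\mathbf 1_B+O(t^N). \tag{10}$$

Write $h_R$ for the components of $h$ in $R$, and suppose $h_R=O(t^3)$. Using (10) with $N=4$, we can make all block components $O(t^4)$ without changing $h_R$ to third order. Since $E_3$ vanishes on $R$, it follows that $h_R'''(0)=0$.

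Hence, on $\mathfrak h$, the vector $h_R'''(0)$ is a linear function of $h_R(0),h_R'(0),h_R''(0)$. By transport, every $h_R$ solves one fixed third-order linear system with constant coefficients. In particular the tuples $h_R$ form a finite-dimensional space $\mathfrak r$, and $h_R=O(t^3)$ implies $h_R=0$.

For $N\ge3$, the elements (10) therefore vanish on $R$. Lemma 3 applies to the blocks and gives
$$\mathfrak h=\Big\{\sum_jg_j\mathbf 1_{B_j}:\ g_j\text{ smooth}\Big\}\oplus\mathfrak r,$$
where elements of $\mathfrak r$ are extended by zero. This proves the characterization by (i) and (ii).

**Step 3: the differential equation.** Fix $s\in R$. The $s$th components of $\mathfrak r$ form a space of some finite dimension $n$. It contains the constants and is closed under differentiation and brackets. It is thus the solution space of a constant-coefficient equation of order $n$, and its nonzero elements have orders of vanishing $0,\ldots,n-1$.

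If $n\ge2$, the bracket of elements of orders $n-2$ and $n-1$ has order $2n-4$. Hence $n\le3$. In particular, any single component that is $O(t^3)$ is zero.

If $n\le2$, all elements satisfy $h''=ah'$ for some constant $a$, and we take $\kappa_s=a^2$. If $n=3$, the equation is $h'''=ah''+\kappa h'$. It has solutions
$$g=t+O(t^3),\qquad h=t^2/2+at^3/6+O(t^4).$$
Their bracket is $t^2/2+at^3/3+O(t^4)$. It has the same initial data as $h$, so it equals $h$. Thus $a=0$.

**Step 4: the dimension bound.** Define $F_k\subseteq\mathbb R^R$ from $\mathfrak r$ as $E_k$ was defined from $\mathfrak h$. These spaces satisfy (9), and
$$\dim\mathfrak r=\dim F_0+\dim F_1+\dim F_2.$$

The set $\mathcal A=\{a\in\mathbb R^R:aF_0\subseteq F_0\}$ is a unital algebra containing $F_1$. It consists of the vectors that are constant on the cells of some partition of $R$, and $F_0=\bigoplus_C\mathbf 1_CF_0$, the sum being over the cells. If $|C|\ge2$, then
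$$\dim\mathbf 1_CF_0\le|C|-1,$$
since otherwise the indicators of the members of $C$ would lie in $\mathcal A$.

*The space $F_2$.* Call a cell $C$ *quadratic* if some $a\in F_2$ is nonzero on it. Since $a\in\mathcal A$, it is constant on $C$. Therefore
$$\mathbf 1_CF_0=a\mathbf 1_CF_0\subseteq F_1\subseteq\mathcal A.$$
So $\mathbf 1_CF_0=\mathbb R\mathbf 1_C\subseteq F_1$, and then $\mathbf 1_C\in F_1F_2\subseteq F_2$. Thus $\dim F_2$ is the number of quadratic cells. By transport, the components of each $h\in\mathfrak r$ agree on such a cell.

Bracket an element $t\mathbf 1_C+O(t^2)$ with an element $t^2\mathbf 1_C+O(t^3)$. The result has order two on $C$. It is $O(t^4)$ off $C$, and hence zero there. If $|C|\le3$, this element and its first two derivatives would satisfy the hypothesis of Lemma 3 for the single set $C$. That would make $\mathfrak r$ infinite-dimensional. So every quadratic cell has at least four members.

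*The space $F_1$.* Suppose a nonzero $a\in F_1$ has support $Z$ consisting only of singleton cells. Take $g=at+O(t^2)$ in $\mathfrak r$. For each $s\in Z$ we have $\mathbf 1_{\{s\}}\in F_0$, so $\mathfrak r$ contains some $h=\mathbf 1_{\{s\}}+O(t)$.

The element $[g,[g,h]]$ takes the value $a_s^2\mathbf 1_{\{s\}}$ at zero. Off $Z$ it is $O(t^3)$, and hence zero. Lemma 3, applied to the singletons of $Z$, again makes $\mathfrak r$ infinite-dimensional. So no such $a$ exists, and $\dim F_1$ is at most the number of non-singleton cells.

We now add up the contributions to $\dim\mathfrak r$. A singleton cell contributes one. A quadratic cell contributes at most $1+1+1<|C|$. Any other cell contributes at most $(|C|-1)+1$. Hence $\dim\mathfrak r\le|R|$. ∎
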